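\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title[Counting Isospectral Diagonal Shifts]{Counting Isospectral Diagonal Shifts: A Trace Formula, Small Characteristic and Floquet Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfz}{\mathbf{0}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

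\begin{document}

\begin{abstract}
In how many ways can the diagonal of an $n\times n$ matrix be changed while its spectrum stays fixed? Over an algebraically closed field of characteristic $0$ or $>n$, Cobb, Faust and Kretschmer showed that there is at least one nontrivial way, unless principal minors of equal size coincide. In characteristic $0$ we raise ``at least one'' to ``more than $n!/5^{n/2}$'', counted with multiplicity. No bound above $(n-1)!$ is possible. The proof rests on an exact formula, valid in every characteristic, for the sum of a principal minor over all isospectral shifts. We also determine precisely the sizes and characteristics for which their criterion is true. Finally, we settle the case that they left open in Floquet theory: a nonzero complex potential with periods $q_1,\dots,q_d$ can be Floquet isospectral to zero if and only if some $q_j\geq 4$.
\end{abstract}

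\maketitle

\section{Introduction}

\renewcommand*{\thetheorem}{\Alph{theorem}}

Let $A$ be an $n\times n$ matrix over an algebraically closed field $K$. The \emph{additive inverse eigenvalue problem} asks for the diagonal matrices $D$ that give $A+D$ a prescribed spectrum; see \cite{Chu} for its history. It always has $n!$ solutions, counted with multiplicity, a result that goes back to Friedland \cite{Fr72,Fr77}. After replacing $A$ by one of the resulting matrices $A+D$, the problem takes the following form:
\begin{equation}\tag{$*$}\label{prob}
\parbox{\dimexpr\linewidth-4em}{Find all $v\in K^n$ such that $A+D_v$ has the same spectrum as $A$, where $D_v=\diag(v_1,\dots,v_n)$.}
\end{equation}
We write $Z_A$ for the set of solutions and $m_A(v)$ for the multiplicity of $v\in Z_A$. The number of nontrivial solutions is then
\[
\cN(A)\coloneqq\sum_{v\in Z_A\setminus\{0\}}m_A(v)=n!-m_A(0).
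\]

Call $A$ \emph{spectrally rigid} if $\cN(A)=0$. Following Huang--Oeding \cite{HO}, say that $A$ has \emph{symmetrized principal minors} if the minor $\det A_J$ on the rows and columns in $J\subseteq[n]$ depends only on $|J|$. Cobb, Faust and Kretschmer \cite[Theorem~A]{CFK} proved that these two properties are equivalent when the characteristic of $K$ is $0$ or $>n$. For a matrix without symmetrized principal minors, their theorem thus says that $\cN(A)\geq1$. Subsequently, Faust et al.\ \cite{FFORS} bounded $\cN(A)$ from above for graphs and computed it for short cycles, while Hofmann--Kerner \cite{HK} studied the real solutions of \eqref{prob} for Hermitian $A$. We know of no earlier general lower bound beyond $\cN(A)\geq 1$.

Our main theorem shows that when rigidity fails, the number of nontrivial solutions is of factorial size.

\begin{theorem}\label{thm:gap}
Let $K$ have characteristic $0$ and let $n\geq2$. If the principal minors of $A$ are not symmetrized, then
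\[
\cN(A)>\frac{n!}{5^{n/2}}.
\]
For every $n\geq 2$ there is such a matrix with $\cN(A)=(n-1)!$.
\end{theorem}

\noindent The least positive value of $\cN$ is therefore $(n!)^{1-o(1)}$. Multiplicities cannot be dropped, since $Z_A$ may consist of only two points (Example~\ref{ex:two}). We expect $(n-1)!$ to be the exact minimum, but we do not prove this.

Theorem~\ref{thm:gap} is derived from an identity that needs no hypothesis on the matrix or on the characteristic.

\begin{theorem}\label{thm:trace}
Let $K$ have any characteristic, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. For every $J\subseteq[n]$ with $|J|=k$,
\[
\sum_{v\in Z_A}m_A(v)\,\det(A+D_v)_J=k!\,(n-k)!\;e_k(\lambda_1,\dots,\lambda_n),
\]
where $e_k$ is the $k$-th elementary symmetric polynomial.
\end{theorem}

\noindent For a spectrally rigid matrix the left side is $n!\det A_J$, so the hard direction of \cite[Theorem~A]{CFK} is immediate. The idea of testing rigidity by summing square-free polynomials over $Z_A$ is due to \cite{CFK}, and the relation found in \cite[Section~3.4]{CFK} amounts to Theorem~\ref{thm:trace} for matrices whose principal minors of all sizes less than $k$ are symmetrized. Without that restriction, the identity gives information about every solution set. Put $[Z_A]\coloneqq\sum_v m_A(v)[v]$.

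\begin{corollary}\label{cor:torelli}
Let $K$ have characteristic $0$ or $>n$. Two $n\times n$ matrices $A,B$ satisfy $\det A_J=\det B_J$ for all $J$ if and only if they have the same spectrum and $[Z_A]=[Z_B]$. Moreover, the cycle $[Z_A]$ alone determines the ideal generated by the equations of \eqref{prob}.
\end{corollary}

\noindent In the language of \cite{CFK}, the Hilbert--Chow morphism is injective on ideals of spectral invariants. Their theorem concerns the single cycle $n!\,[0]$.

As Theorem~\ref{thm:trace} holds in all characteristics, one may hope that the rigidity criterion does too. It does not, and the next result gives its exact range.

\begin{theorem}\label{thm:char}
The spectrally rigid $n\times n$ matrices over $K$ are precisely those with symmetrized principal minors if and only if $\operatorname{char}K=0$, or $\operatorname{char}K>n$, or $n\leq2$.
\end{theorem}

Problem \eqref{prob} also arises for the Schr\"odinger operator $\Delta+V$ on $\ZZ^d$, where $V$ is periodic with respect to $\Lambda=q_1\ZZ\oplus\dots\oplus q_d\ZZ$. A real potential that is Floquet isospectral to $\bfz$ must vanish \cite{Kap3}. Nonzero complex ones were constructed in \cite{FLM} when some period is even and at least $4$. By \cite[Theorem~C]{CFK}, they exist whenever some $q_j\geq4$, and they do not exist if all $q_j\leq 3$ and at most two periods equal $3$. The remaining lattices, beginning with $(3\ZZ)^3$, were left open in \cite[Section~4.4]{CFK}. We complete the classification.

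\begin{theorem}\label{thm:floquet}
For every $d\geq1$, there is a nonzero $\Lambda$-periodic potential $V\colon\ZZ^d\to\CC$ Floquet isospectral to $\bfz$ if and only if $\max_jq_j\geq4$.
\end{theorem}

Here is a sketch of the proof of Theorem~\ref{thm:gap}. We replace $\det(A+D_x)$ by an arbitrary polynomial $f$ that is affine in each variable and has leading term $x_1\cdots x_n$. In this larger class, Theorem~\ref{thm:trace} can be proved by induction: when one eigenvalue tends to infinity, the solutions separate into $n$ groups, each governed by a problem in $n-1$ variables. After a normalization, the identity says that the average of the translates $f(x+v)$ over all solutions $v$ is $x_1\cdots x_n$. If almost all the weight sits at $v=0$, this averaging operator is inverted by a rapidly converging geometric series. Evaluating the series at a largest solution leads to a contradiction.

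Section~\ref{sec:background} sets up the equations and the normalization. Section~\ref{sec:main} proves Theorem~\ref{thm:trace}, and then Corollary~\ref{cor:torelli} and Theorems~\ref{thm:gap} and~\ref{thm:char}. Theorem~\ref{thm:floquet} is proved in Section~\ref{sec:floquet}.

\section{Background and Notation}\label{sec:background}
\renewcommand*{\thetheorem}{\thesection.\arabic{theorem}}

We write $x^I=\prod_{i\in I}x_i$ and $\one=(1,\dots,1)$. The empty minor is $1$.

\subsection{Spectral invariants}
A polynomial is \emph{multiaffine} if it has degree at most one in each variable. A multiaffine polynomial over a commutative ring $R$ is \emph{monic} if it has the form
\[
f=\sum_{I\subseteq[n]}a_I\,x^{[n]\setminus I},\qquad a_\emptyset=1.
\]
For $J\subseteq[n]$, with $\partial_i=\partial/\partial x_i$, we set
\[
f_J\coloneqq\partial^{[n]\setminus J}f=\sum_{I\subseteq J}a_I\,x^{J\setminus I}.
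\]

\begin{defn}
Let $f$ be monic multiaffine and let $\chi=\sum_{k=0}^nc_kt^{n-k}\in R[t]$ with $c_0=1$. The \emph{spectral invariants} of $(f,\chi)$ are the polynomials $S_k\in R[v_1,\dots,v_n]$ given by
\[
f(v+t\one)-\chi(t)=\sum_{k=1}^nS_k(v)\,t^{n-k}.
\]
They generate an ideal $E(f,\chi)$. For $\chi(t)=f(t\one)$ we denote it by $E_f$.
\end{defn}

Note that $S_k$ equals $e_k(v)$ plus terms of lower degree. Over $K$, the zero sets of these ideals are denoted by $Z(f,\chi)$ and $Z_f$. The multiplicity $m(v)$ of a zero is the dimension of the corresponding local ring of the quotient algebra.

For a matrix $A$ we take $f=\det(A+D_x)$. Then
\begin{equation}\label{eq:dictionary}
a_I=\det A_I,\qquad f_J(v)=\det(A+D_v)_J,\qquad f(t\one)=\prod_{i=1}^n(t+\lambda_i).
\end{equation}
In this case $E_f$ is the ideal of spectral invariants of \cite{CFK}, $Z_f=Z_A$, and $m_A$ is by definition the multiplicity just described. The principal minors of $A$ are symmetrized exactly when $f$ is a symmetric polynomial. The easy direction of \cite[Theorem~A]{CFK} holds in any characteristic, with the same proof.

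\begin{lemma}\label{lem:easy}
If a monic multiaffine $f$ over $K$ is symmetric, then $Z_f=\{0\}$.
\end{lemma}

\begin{proof}
Each generator $S_k$ of $E_f$ is symmetric, multiaffine and without constant term. Hence $S_k-e_k$ lies in the span of $e_1,\dots,e_{k-1}$, and $E_f=(e_1,\dots,e_n)$.
\end{proof}

\subsection{Traces}
A classical theorem of Artin \cite{Artin} states that the $n!$ monomials $v_1^{l_1}\cdots v_n^{l_n}$ with $0\leq l_i\leq n-i$ form a basis of $\ZZ[v_1,\dots,v_n]$ over $\ZZ[e_1,\dots,e_n]$. It has the following standard consequence.

\begin{lemma}\label{lem:free}
These monomials form an $R$-basis of $R[v]/E(f,\chi)$.
\end{lemma}

\begin{proof}
The products $b\,e_1^{\alpha_1}\cdots e_n^{\alpha_n}$, with $b$ one of the monomials above, form a homogeneous $R$-basis of $R[v]$. They are the top-degree parts of the products $b\,S_1^{\alpha_1}\cdots S_n^{\alpha_n}$, which therefore form a basis as well. Those with $\alpha\neq0$ span $E(f,\chi)$.
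\end{proof}

For $u\in R[v]$, let $\Tr_{f,\chi}(u)\in R$ be the trace of multiplication by $u$ on $R[v]/E(f,\chi)$. By Lemma~\ref{lem:free}, it is compatible with ring homomorphisms $R\to R'$. Over $K$ we have
\[
\Tr_{f,\chi}(u)=\sum_{v\in Z(f,\chi)}m(v)\,u(v),\qquad \sum_{v\in Z(f,\chi)}m(v)=n!.
\]
Over $\CC$, call $\chi$ \emph{regular for $f$} if it is a regular value of the map $v\mapsto f(v+t\one)$ to the space of monic polynomials of degree $n$. Then $Z(f,\chi)$ consists of $n!$ simple points. By Sard's theorem, almost every $\chi$ is regular for $f$.

\subsection{Translations and normalization}
The algebra
\[
\cD=K[\partial_1,\dots,\partial_n]/(\partial_1^2,\dots,\partial_n^2)
\]
acts on multiaffine polynomials, and its elements with constant term $1$ are invertible. There is a unique $\varphi_f\in\cD$ with $f=\varphi_f\,x^{[n]}$, namely $\varphi_f=\sum_Ia_I\partial^I$. Translation $g(x)\mapsto g(x+w)$ by $w\in K^n$ is the operator
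\[
\tau_w=\prod_{i=1}^n(1+w_i\partial_i).
\]
We have $\tau_w\tau_{w'}=\tau_{w+w'}$ and
\begin{equation}\label{eq:translate}
\tau_w\varphi_f=\sum_{J\subseteq[n]}f_J(w)\,\partial^J.
\end{equation}

For the remainder of this section, let $K$ have characteristic $0$ or $>n$. For a monic polynomial $\chi=\sum_kc_kt^{n-k}$ put
\[
\pi_\chi\coloneqq\sum_{k=0}^n\binom nk^{-1}c_k\;e_k(\partial_1,\dots,\partial_n)\in\cD.
\]

\begin{defn}
The \emph{normalization} of a monic multiaffine $f$ is $\tilde f\coloneqq\pi_\chi^{-1}f$, where $\chi(t)=f(t\one)$.
\end{defn}

In the variable $t$, this undoes the finite free additive convolution with $\chi$; compare \cite{MSS}.

\begin{lemma}\label{lem:normalize}
The polynomial $\tilde f$ is monic multiaffine, $\tilde f(t\one)=t^n$, and $E_{\tilde f}=E_f$. Moreover, $\tilde f=x^{[n]}$ if and only if $f$ is symmetric.
\end{lemma}

\begin{proof}
The operator $\pi_\chi^{-1}\varphi_f$ has constant term $1$, so $\tilde f$ is monic. Since $\tau_{t\one}=\sum_kt^ke_k(\partial)$, Taylor's formula gives
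\[
\bigl(e_k(\partial)g\bigr)(v+t\one)=\frac1{k!}\frac{d^k}{dt^k}\,g(v+t\one)
\]
for multiaffine $g$ and $k\leq n$. Hence $f(v+t\one)=U\bigl(\tilde f(v+t\one)\bigr)$, where
\[
U=\sum_{k=0}^n\binom nk^{-1}\frac{c_k}{k!}\frac{d^k}{dt^k}.
\]
This operator is invertible on polynomials of degree at most $n$ in $t$, and $U(t^n)=\chi$. Taking $v=0$ shows that $\tilde f(t\one)=t^n$. It follows that
\[
f(v+t\one)-\chi(t)=U\bigl(\tilde f(v+t\one)-t^n\bigr),
\]
so the generators of $E_f$ and of $E_{\tilde f}$ have the same linear span. Finally, $\tilde f=x^{[n]}$ means that $a_I=\binom nk^{-1}c_k$ whenever $|I|=k$. As $c_k=\sum_{|I|=k}a_I$, this holds exactly when $f$ is symmetric.
\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\subsection{The trace formula}
In view of \eqref{eq:dictionary}, Theorem~\ref{thm:trace} is a special case of the next proposition. Isospectral diagonals with large entries were studied in \cite{Kap1,Sab}. Here only one eigenvalue becomes large, and we follow the other coordinates with an error of second order.

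\begin{proposition}\label{prop:trace}
Let $f$ be a monic multiaffine polynomial in $n\geq1$ variables over a commutative ring, and let $\chi=\sum_jc_jt^{n-j}$ be monic of degree $n$. For $J\subseteq[n]$ with $|J|=k$,
\[
\Tr_{f,\chi}(f_J)=k!\,(n-k)!\;c_k.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:free}, both sides are universal polynomials with integer coefficients in the $a_I$ and $c_j$. We may therefore work over $\CC$. The cases $k=0$ and $n=1$ are immediate. We assume $k\geq1$ and $n\geq2$ and use induction on $n$.

Fix $f$, and let $Q=\sum_{j=0}^{n-1}b_jt^{n-1-j}$ be a monic polynomial that is regular for each of the $n$ polynomials $f_{[n]\setminus\{i\}}$. Put $b_n=0$ and $\chi_r=(t+r)Q$. The coefficient of $t^{n-k}$ in $\chi_r$ is $b_k+rb_{k-1}$. We will show that
\begin{equation}\label{eq:asymptotic}
\Tr_{f,\chi_r}(f_J)=k!\,(n-k)!\,(b_k+rb_{k-1})+O(1/r)\qquad(r\to\infty).
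\end{equation}
The error term is a polynomial in $r$, so it must then vanish identically. As $Q$ and $r$ vary, the $\chi_r$ are dense among monic polynomials of degree $n$, and the proposition follows.

\smallskip\noindent\emph{Step 1: the solutions for large $r$.}
Fix $i\in[n]$, put $L=[n]\setminus\{i\}$, and write
\[
f=(x_i+a_{\{i\}})\,g+h,\qquad g=f_L.
\]
Then $h$ is multiaffine in the variables indexed by $L$ and has degree at most $n-2$. Introduce the unknowns $y=(v_j)_{j\in L}$ and $u=v_i+a_{\{i\}}-r$, and abbreviate
\[
s=1/r,\qquad G=g(y+t\one),\qquad H=h(y+t\one).
\]
The equation $f(v+t\one)=\chi_r(t)$ becomes
\begin{equation}\label{eq:branch}
G-Q+s\bigl(t(G-Q)+uG+H\bigr)=0.
\end{equation}
Both $G-Q$ and $H$ have degree at most $n-2$ in $t$, while $G$ is monic of degree $n-1$. So the coefficient of $t^{n-1}$ in \eqref{eq:branch} vanishes exactly when $-u$ is the coefficient of $t^{n-2}$ in $G-Q$. We substitute this value for $u$. What remains of \eqref{eq:branch} is a system of $n-1$ polynomial equations in $(y,s)$.

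At $s=0$ this system reads $G=Q$. It has $(n-1)!$ solutions $w\in Z(g,Q)$, each with invertible Jacobian in $y$. By the implicit function theorem, each $w$ extends to a holomorphic solution $y_w(s)$ with $y_w(0)=w$. Along this solution, \eqref{eq:branch} first gives $G-Q=O(s)$, coefficientwise, and then
\begin{equation}\label{eq:second}
u=O(s),\qquad G+sH-Q=O(s^2).
\end{equation}

Let $v^{i,w}\in Z(f,\chi_r)$ be the corresponding point. Its $i$-th coordinate tends to infinity with $r$, and its other coordinates tend to $w$. For large $r$, the $n\cdot(n-1)!$ points $v^{i,w}$ are thus distinct. They therefore make up all of $Z(f,\chi_r)$, and each has multiplicity one.

\smallskip\noindent\emph{Step 2: the contribution of $i\notin J$.}
Here $f_J=g_J$. The induction hypothesis for $(g,Q)$ gives
\begin{equation}\label{eq:outside}
\sum_wf_J(v^{i,w})=\sum_wg_J(w)+O(s)=k!\,(n-1-k)!\,b_k+O(s).
\end{equation}

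\smallskip\noindent\emph{Step 3: the contribution of $i\in J$.}
The polynomial $g^{(s)}\coloneqq g+sh$ is monic multiaffine in $n-1$ variables. Again by the implicit function theorem, for small $s$ the set $Z(g^{(s)},Q)$ consists of $(n-1)!$ simple points $\hat y_w(s)$, holomorphic in $s$, with $\hat y_w(0)=w$. By \eqref{eq:second}, the point $y_w(s)$ satisfies the equations of $Z(g^{(s)},Q)$ up to $O(s^2)$. The Jacobian of these equations in $y$ is invertible at $(w,0)$, so
\[
y_w(s)-\hat y_w(s)=O(s^2).
\]
Put $J'=J\setminus\{i\}$. Then $f_J=(x_i+a_{\{i\}})g_{J'}+\partial^{L\setminus J'}h$, and hence
\[
f_J(v^{i,w})=r\,g^{(s)}_{J'}(y_w(s))+u\,g_{J'}(y_w(s))=r\,g^{(s)}_{J'}(\hat y_w(s))+O(s).
\]
The induction hypothesis for $(g^{(s)},Q)$ now gives
\begin{equation}\label{eq:inside}
\sum_wf_J(v^{i,w})=r\,(k-1)!\,(n-k)!\,b_{k-1}+O(s).
\end{equation}

Adding the $n-k$ contributions \eqref{eq:outside} and the $k$ contributions \eqref{eq:inside} proves \eqref{eq:asymptotic}.
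\end{proof}

\begin{example}
Let $A$ be the adjacency matrix of the $4$-cycle over $\CC$. By \cite{FLM} and \cite[Section~5]{FFORS}, the origin has multiplicity $16$, and the other points of $Z_A$ are the eight dihedral images of $(1+\mathrm{i},1-\mathrm{i},-1+\mathrm{i},-1-\mathrm{i})$. Over these eight points, $v_1v_2$ sums to $8$ and $v_1v_3$ sums to $-16$. Thus the minors $v_1v_2-1$ and $v_1v_3$ both have trace $-16$, which is $2!\,2!\,e_2(2,0,0,-2)$.
\end{example}

\subsection{Recovering the principal minors}
Let $K$ have characteristic $0$ or $>n$. To a monic multiaffine $f$ we attach the averaging operator
\[
\mu_f\coloneqq\frac1{n!}\sum_{v\in Z_f}m(v)\,\tau_v\in\cD.
\]
It has constant term $1$ and depends only on the cycle $\sum_v m(v)[v]$.

\begin{proposition}\label{prop:inverse}
With $\chi(t)=f(t\one)$, we have $\mu_f\varphi_f=\pi_\chi$. Equivalently,
\[
\tilde f=\mu_f^{-1}\,x^{[n]}.
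\]
\end{proposition}

\begin{proof}
Let $|J|=k$. By \eqref{eq:translate}, the coefficient of $\partial^J$ in $\mu_f\varphi_f$ is $\Tr_{f,\chi}(f_J)/n!$. By Proposition~\ref{prop:trace}, this equals $\binom nk^{-1}c_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torelli}]
Let $f=\det(A+D_x)$. The principal minors determine $f$, and with it the spectrum and $[Z_A]$. Conversely, $[Z_A]$ determines $\tilde f$ by Proposition~\ref{prop:inverse}, and hence it determines $E_f=E_{\tilde f}$. If the spectrum is known as well, then so is $f=\pi_\chi\tilde f$, whose coefficients are the principal minors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
The entries of $A$ lie in a countable algebraically closed subfield of $K$, which embeds in $\CC$. Extension of an algebraically closed field changes neither the solutions nor their multiplicities, so we may assume $K=\CC$.

Let $f$ be the normalization of $\det(A+D_x)$, and write $Z=Z_f$ and $\mu=\mu_f$. By Lemma~\ref{lem:normalize}, $Z=Z_A$ with the same multiplicities. That lemma and Proposition~\ref{prop:inverse} give
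\begin{equation}\label{eq:setup}
f=\mu^{-1}x^{[n]}\neq x^{[n]},\qquad f(v+t\one)=t^n\quad\text{for all }v\in Z.
\end{equation}
In particular $\mu\neq1$, so $\varepsilon\coloneqq\cN(A)/n!$ is positive. This proves the bound for $n\leq4$, where $n!<5^{n/2}$. From now on let $n\geq5$, and suppose for a contradiction that $\varepsilon\leq5^{-n/2}$. Put
\[
\eta=\frac{\varepsilon}{1-\varepsilon},\qquad\theta=2^{(n-1)/2}\eta.
\]
Then $\varepsilon\leq5^{-5/2}<0.02$ and $\theta\leq4\cdot5^{-5/2}/0.98<0.08$.

Let $\rho>0$ be the largest modulus of a coordinate of a point of $Z$. Replacing $f(x)$ by $\rho^{-n}f(\rho x)$ divides all solutions by $\rho$ and preserves their multiplicities and \eqref{eq:setup}. After relabeling the variables, we may thus assume that $|w_i|\leq1$ for all $w\in Z$ and all $i$, and that $|v_1|=1$ for some fixed $v\in Z$. Since $S_1=e_1$, the coordinates of every point of $Z$ add up to zero.

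Write $\mu=(1-\varepsilon)(1+\eta\nu)$, where $\nu$ is a convex combination of the operators $\tau_w$ with $w\in Z\setminus\{0\}$. As $\nu-1$ is nilpotent and $\eta<1$, the geometric series for $(1+\eta\nu)^{-1}$ converges, and
\begin{equation}\label{eq:series}
(1-\varepsilon)f=\sum_{j\geq0}(-\eta)^j\,\nu^j x^{[n]}.
\end{equation}
We evaluate \eqref{eq:series} at $x=v-v_1\one$. By \eqref{eq:setup}, the left side has modulus $1-\varepsilon$. The term $j=0$ on the right vanishes, since $x_1=0$.

For $j\geq1$, the value of $\nu^jx^{[n]}$ is a convex combination of products $z_1\cdots z_n$ with
\[
z_i=v_i+W_i-v_1,
\]
where $W$ is a sum of $j$ points of $Z$. We have $|z_1|\leq j$. Because $\sum_i(v_i+W_i)=0$, we also have
\[
\sum_{i=1}^n|z_i|^2=n+\sum_{i=1}^n|v_i+W_i|^2\leq n\bigl(1+(j+1)^2\bigr)\leq5\cdot2^{j-1}n.
\]
The inequality of arithmetic and geometric means, applied to $|z_2|^2,\dots,|z_n|^2$, yields
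\[
|z_1\cdots z_n|\leq j\left(\frac{5\cdot2^{j-1}n}{n-1}\right)^{(n-1)/2}\leq\sqrt{\mathrm e}\;j\,\bigl(5\cdot2^{j-1}\bigr)^{(n-1)/2},
\]
where $\mathrm e$ is Euler's number. Therefore \eqref{eq:series} implies
\[
1-\varepsilon\leq\sqrt{\mathrm e}\;5^{(n-1)/2}\,\eta\sum_{j\geq1}j\theta^{j-1}=\sqrt{\frac{\mathrm e}5}\cdot\frac{5^{n/2}\varepsilon}{(1-\varepsilon)(1-\theta)^2}.
\]
It follows that $(1-\varepsilon)^2(1-\theta)^2\leq\sqrt{\mathrm e/5}<0.74$. But the left side exceeds $(0.98\cdot0.92)^2>0.81$. This contradiction proves the lower bound.

For the last assertion, let $M_r$ denote the $r\times r$ matrix with all entries $1$, and take the block diagonal matrix $A=(0)\oplus M_{n-1}$. Its diagonal is not constant, and its eigenvalues are $0,\dots,0,n-1$. If $v\in Z_A$, then $v_1$ is an eigenvalue of $A+D_v$, so $v_1\in\{0,n-1\}$. If $v_1=0$, then $(v_2,\dots,v_n)\in Z_{M_{n-1}}$. The matrix $M_{n-1}$ has symmetrized principal minors, so in this case $v=0$ by Lemma~\ref{lem:easy}. Thus $v_1=n-1$ at every nonzero solution. Theorem~\ref{thm:trace} with $J=\{1\}$ now reads
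\[
(n-1)\,\cN(A)=(n-1)!\,(n-1),
\]
which gives $\cN(A)=(n-1)!$. \qed

\begin{example}\label{ex:two}
In characteristic $0$, consider the nilpotent matrix
\[
A=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\oplus0_{n-2}.
\]
The matrix $A+D_v$ is nilpotent if and only if $v_3=\dots=v_n=0$, $v_2=-v_1$ and $(1+v_1)^2=1$. So $(-2,2,0,\dots,0)$ is the only nonzero solution. By Theorem~\ref{thm:trace} with $J=\{1\}$, its multiplicity is $n!/2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:char}}
Matrices with symmetrized principal minors are always spectrally rigid, by Lemma~\ref{lem:easy}. If $n!\neq0$ in $K$, the converse is \cite[Theorem~A]{CFK}, and it also follows from Theorem~\ref{thm:trace}. For $n=1$ there is nothing to prove. For $n=2$, in any characteristic, interchanging two unequal diagonal entries is a nonzero isospectral shift.

It remains to treat $\operatorname{char}K=p$ with $0<p\leq n$ and $n\geq3$. In each such case we give a spectrally rigid matrix whose principal minors are not symmetrized.

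Suppose that $p<n$, and let $A=M_p\oplus0_{n-p}$. Its diagonal is not constant. Since $M_p^2=pM_p=0$, the matrix $A$ is nilpotent. If $A+D_v$ is nilpotent, then so are both of its diagonal blocks. Hence $v_{p+1}=\dots=v_n=0$ and $(v_1,\dots,v_p)\in Z_{M_p}$. Lemma~\ref{lem:easy} gives $v=0$.

Suppose that $p=n\geq3$. Let the nonzero entries of $A$ be
\[
A_{i,i+1}=1\quad(1\leq i\leq p-2),\qquad A_{p-2,p}=A_{p-1,1}=1,\qquad A_{p,1}=-1.
\]
The directed graph of $A$ has exactly two cycles, $(1,\dots,p-2,p-1)$ of weight $1$ and $(1,\dots,p-2,p)$ of weight $-1$. They intersect and have even length $p-1$, so
\[
\det(A+D_x)=x_1\cdots x_p+x_{p-1}-x_p.
\]
In particular, $A$ is nilpotent and its principal minors of size $p-1$ are not all equal. A point $v\in Z_A$ satisfies
\[
\prod_{i=1}^p(t+v_i)=t^p+v_p-v_{p-1}.
\]
In characteristic $p$ the right side has a single root, so all the $v_i$ are equal. The right side is then $t^p$, and $v=0$. \qed

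\begin{rmk}
Theorem~\ref{thm:trace} still obstructs rigidity in characteristic $p$ when $p\leq n\leq2p-2$. For a spectrally rigid $A$ its left side is $n!\det A_J=0$, whereas $k!\,(n-k)!\neq0$ for $n-p<k<p$. So if $e_k(\lambda_1,\dots,\lambda_n)\neq0$ for one such $k$, then no matrix with this spectrum is spectrally rigid.\hfill$\diamond$
\end{rmk}

\section{Floquet Isospectrality}\label{sec:floquet}

We prove Theorem~\ref{thm:floquet} by sending the Floquet multipliers to infinity in directions along which only three eigenvalues of the free operator stay near the spectral parameter. Extracting one-dimensional information about a potential from asymptotics is a classical method; see \cite{ERT} for the continuous case and \cite{GKT} for discrete Bloch varieties at infinity. The Fourier form of the Floquet matrix below is also standard; see, for example, \cite{Liu}.

\subsection{Operators on $\ZZ^d$}
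Let $\delta_1,\dots,\delta_d$ be the standard basis of $\ZZ^d$, and let
\[
(\Delta u)(x)=\sum_{j=1}^d\bigl(u(x+\delta_j)+u(x-\delta_j)\bigr).
\]
For a $\Lambda$-periodic $V$ and $z\in(\CC^*)^d$, let $L_V(z)$ be the restriction of $\Delta+V$ to the finite-dimensional space of functions with $u(x+q_j\delta_j)=z_ju(x)$ for all $x$ and $j$. The potential $V$ is \emph{Floquet isospectral to $\bfz$} if $L_V(z)$ and $L_{\bfz}(z)$ have the same spectrum, with multiplicities, whenever $|z_1|=\dots=|z_d|=1$. Since
\[
P_V(z,\lambda)\coloneqq\det\bigl(\lambda-L_V(z)\bigr)
\]
is a Laurent polynomial in $z$, this is equivalent to $P_V=P_{\bfz}$.

Let $\Gamma$ be the group of $\kappa\in(\CC^*)^d$ with $\kappa_j^{q_j}=1$ for all $j$, and expand $V(x)=\sum_{\xi\in\Gamma}\hat V(\xi)\xi^x$. If $z_j=w_j^{q_j}$, the functions $x\mapsto\prod_j(\kappa_jw_j)^{x_j}$ with $\kappa\in\Gamma$ form a basis of the space above. They are eigenfunctions of $\Delta$ with eigenvalues
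\[
\beta_\kappa(w)=\sum_{j=1}^d\bigl(\kappa_jw_j+\kappa_j^{-1}w_j^{-1}\bigr).
\]
In this basis, multiplication by $V$ has the matrix $C=\bigl(\hat V(\kappa/\kappa')\bigr)_{\kappa,\kappa'\in\Gamma}$. So $V$ is Floquet isospectral to $\bfz$ exactly when
\begin{equation}\label{eq:fourier}
\det\Bigl(\diag\bigl(\lambda-\beta_\kappa(w)\bigr)_{\kappa\in\Gamma}-C\Bigr)=\prod_{\kappa\in\Gamma}\bigl(\lambda-\beta_\kappa(w)\bigr)
\end{equation}
for all $w\in(\CC^*)^d$ and $\lambda\in\CC$.

\begin{lemma}\label{lem:limit}
Assume \eqref{eq:fourier} and let $H\subseteq\Gamma$. Suppose that, along a sequence of points $(w,\lambda)$, the number $\lambda-\beta_\kappa(w)$ has a finite limit $\gamma_\kappa$ for $\kappa\in H$ and tends to infinity for $\kappa\notin H$. Then the principal submatrix $C_H$ satisfies
\[
\det\bigl(\diag(\gamma_\kappa)_{\kappa\in H}-C_H\bigr)=\prod_{\kappa\in H}\gamma_\kappa.
\]
\end{lemma}

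\begin{proof}
For each $\kappa\notin H$, divide row $\kappa$ of the matrix in \eqref{eq:fourier} by $\lambda-\beta_\kappa(w)$, and cancel the same factor on the right. These rows converge to the corresponding rows of the identity matrix. Now pass to the limit.
\end{proof}

\subsection{The case of period three}

\begin{proposition}\label{prop:three}
For every $d\geq1$, a $(3\ZZ)^d$-periodic complex potential that is Floquet isospectral to $\bfz$ is zero.
\end{proposition}

\begin{proof}
The group $\Gamma$ is the union of its subgroups $H=\{1,\xi,\xi^2\}$ of order three, so it suffices to show that $\hat V$ vanishes on each of them. Permuting and reflecting the coordinates of $\ZZ^d$ preserves Floquet isospectrality to $\bfz$. With $\omega$ a primitive cube root of unity, we may therefore assume that
\[
\xi=(\underbrace{\omega,\dots,\omega}_{s},1,\dots,1),\qquad1\leq s\leq d.
\]

First let $s\geq2$. On the hyperplane $c_1+\dots+c_s=0$ in $\CC^d$, consider the linear forms
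\[
\ell_\kappa(c)=\sum_{j=1}^d(\kappa_j-1)c_j,\qquad\kappa\in\Gamma.
\]
Such a form vanishes identically there if and only if $\kappa_1=\dots=\kappa_s$ and $\kappa_j=1$ for $j>s$, that is, if and only if $\kappa\in H$. As $s\geq2$, no coordinate vanishes identically on the hyperplane. So we can choose $c$ on it with all $c_j\neq0$ and with $\ell_\kappa(c)\neq0$ for all $\kappa\notin H$.

Fix $t\in\CC$ and put $w=Rc$ and $\lambda=t+R\sum_jc_j$. As $R\to\infty$,
\[
\lambda-\beta_\kappa(w)=t-R\,\ell_\kappa(c)+O(1/R).
\]
Lemma~\ref{lem:limit} gives $\det(tI-C_H)=t^3$ for all $t$. Thus $C_H$ is nilpotent. It is also circulant, hence diagonalizable, and so $C_H=0$. This means that $\hat V$ vanishes on $H$.

Now let $s=1$. Choose nonzero $c_2,\dots,c_d$ such that $\sum_{j\geq2}(\kappa_j-1)c_j\neq0$ for all $\kappa\notin H$. Put
\[
w=(1,Rc_2,\dots,Rc_d),\qquad\lambda=t+R\sum_{j\geq2}c_j.
\]
Then Lemma~\ref{lem:limit} applies with $\gamma_\kappa=t-\kappa_1-\kappa_1^{-1}$. It shows that $\diag(2,-1,-1)+C_H$ has spectrum $\{2,-1,-1\}$. The inverse Fourier transform on $\ZZ/3\ZZ$ turns $\diag(2,-1,-1)$ into the adjacency matrix of a triangle, and it turns $C_H$ into the diagonal matrix with entries
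\[
\sum_{a=0}^2\hat V(\xi^a)\,\omega^{ax},\qquad x=0,1,2.
\]
The adjacency matrix of a triangle has symmetrized principal minors. By Lemma~\ref{lem:easy}, these three entries vanish, and hence $\hat V$ vanishes on $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:floquet}}
If some $q_j\geq4$, a nonzero potential Floquet isospectral to $\bfz$ exists by \cite[Theorem~C]{CFK}. Conversely, let $V$ be Floquet isospectral to $\bfz$, and suppose that $q_1=\dots=q_r=3$ and $q_j\in\{1,2\}$ for $j>r$. We remove the periods $1$ and $2$ by a specialization, as in \cite[Section~4.2]{CFK}.

For $j>r$, set $z_j=-1$ if $q_j=2$ and $z_j=\mathrm i$ if $q_j=1$. In both cases the boundary condition forces $u(x+\delta_j)+u(x-\delta_j)=0$. The operator $L_V(z)$ is then the direct sum of the operators $L_{V_b}(z_1,\dots,z_r)$ on $\ZZ^r$, where $V_b=V(\,\cdot\,,b)$ and $b$ runs through $B=\prod_{j>r}\{0,\dots,q_j-1\}$.

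If $r=0$, this gives $\prod_b(\lambda-V(b))=\lambda^{|B|}$, so $V=0$. Otherwise, with $\Gamma$ and $\beta_\kappa$ now referring to $(3\ZZ)^r$, we obtain
\[
\prod_{b\in B}P_{V_b}(w_1^3,\dots,w_r^3,\lambda)=\prod_{\kappa\in\Gamma}\bigl(\lambda-\beta_\kappa(w)\bigr)^{|B|}.
\]
Each factor on the left is a monic polynomial in $\lambda$ of degree $3^r$ over $\CC(w)$, with roots among the $3^r$ distinct functions $\beta_\kappa$. It is invariant under the substitutions $w\mapsto\kappa w$, which permute these functions transitively. So every $\beta_\kappa$ is a root of every factor, and $P_{V_b}=P_{\bfz}$ for all $b$. By Proposition~\ref{prop:three}, all $V_b$ vanish, and $V=0$. \qed

\begin{rmk}
For $d=1$ and period $q\geq4$, the difference $P_V-P_{\bfz}$ does not depend on $z$. The potentials Floquet isospectral to $\bfz$ are thus the points of $Z_A$, where $A$ is the adjacency matrix of the $q$-cycle \cite[Section~4.3]{CFK}. The $2\times2$ principal minors of $A$ take both values $0$ and $-1$. Theorem~\ref{thm:gap} therefore provides more than $q!/5^{q/2}$ nonzero such potentials, counted with multiplicity.\hfill$\diamond$
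\end{rmk}

\end{document}
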